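\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Equ}{\mathsf{Equ}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Code}{\mathsf C}
\newcommand{\Prof}{\text{-}\mathsf{Prof}}
\newcommand{\uProf}{\V\text{-}\mathsf{uProf}}
\newcommand{\app}{\mathrm{app}}
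\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\yon}{\mathrm y}
\newcommand{\brar}{\nrightarrow}
\newcommand{\oper}{\rightsquigarrow}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\ul}{\underline}
\newcommand{\ps}{\widehat}

\title{Formal category theory without size restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that size restrictions can be removed from enriched category theory, over bases that are locally small, complete and cocomplete and that are not preorders. Every locally presentable closed symmetric monoidal category $\V$ is coreflective in a locally small, complete and cocomplete base $\V^\sharp$ with the following property. The small $\V^\sharp$-categories, with all their functors and profunctors, form a full sub-equipment of a monoidal equipment in which all internal homs exist and every object has a horizontal dual and a Yoneda embedding. For $\V=\Set$ the new base is Scott's category of equilogical spaces. In the resulting Yoneda structure every morphism is admissible, and the adjoint functor theorem holds without a solution set condition. Enlarging the base is unavoidable if $\V$ is a non-degenerate Grothendieck topos, a non-zero category of modules or the category of small categories.
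\end{abstract}

\tableofcontents

\section*{Introduction}

For preorders, category theory needs no size conditions. Every preorder has an opposite and a preorder of downsets, the monotone maps between two preorders form a preorder, and the adjoint functor theorem holds in its naive form. The same is true of categories enriched in a commutative quantale. Two classical results suggest that nothing of the kind can happen elsewhere. A category with products indexed by its own set of morphisms is a preorder \cite{Freyd64}, and the presheaves on a locally small category $A$ form a locally small category only if $A$ is essentially small \cite{FS95}.

Formal treatments of the Yoneda embedding are designed around this obstruction. Street and Walters \cite{SW78}, and later Weber \cite{Weber07}, single out a class of admissible morphisms. Koudenburg \cite{Kou24} works in augmented virtual double categories, in which neither composites nor units of profunctors need exist. Arkor and McDermott \cite{AM26} define presheaf objects relative to a class of profunctors. The cost is visible in the two models of enriched category theory compared in \cite{Kou24}. If all $\V$-valued profunctors are allowed then opposite categories are duals, but profunctors do not always compose and the presheaves on a $\V$-category need not form a $\V$-category. If only small profunctors are allowed, in the sense of \cite{DL07}, then composites and Yoneda embeddings exist, but opposite categories are only `weak' duals.

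This article asks whether one has to choose. In the terminology of \cite{Kou24}, let us call a monoidal augmented virtual double category $\K$ an \emph{unrestricted equipment} if
\begin{enumerate}[label=(E\arabic*)]
\item it is an equipment, that is it has all horizontal units, horizontal composites and restrictions;
\item every object has a horizontal dual;
\item any two objects have an internal hom;
\item every object has a Yoneda embedding, both in $\K$ and in its horizontal opposite $\K^\co$;
\item the vertical $2$-category $V(\K)$ has inserters.
\end{enumerate}
In such a $\K$ one may form opposites, functor categories, presheaf categories, ends and coends, and iterate these constructions freely. By a \emph{cosmos} we mean a locally small, small complete and small cocomplete closed symmetric monoidal category. The question is whether the usual theory of small categories over a cosmos that is not a preorder can be part of an unrestricted equipment. Our main result says that it can, and that every locally presentable base is contained in one for which it is.

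\begin{thmA}
Let $\V$ be a locally presentable closed symmetric monoidal category. There are a cosmos $\V^\sharp$, containing $\V$ as a full coreflective monoidal subcategory, and an unrestricted equipment $\K$, such that the equipment of small $\V^\sharp$-categories is equivalent to a full monoidal sub-equipment of $\K$. For $\V=\Set$ one can take $\V^\sharp$ to be the category $\Equ$ of equilogical spaces.
\end{thmA}

Fullness is the essential point. It means that $\K$ adds no functors, profunctors or transformations between small categories. In particular all ends and coends computed in $\K$, over objects of whatever size, are again objects of the locally small category $\V^\sharp$. Recall that $\Equ$ is cartesian closed and contains the categories of sets and of $T_0$-spaces as full subcategories \cite{BBS04}. Our second result shows that the familiar bases do have to be enlarged.

\begin{thmB}
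Let $\W$ be a non-degenerate Grothendieck topos, the category of modules over a non-zero commutative ring, or the category of small categories, with its usual monoidal structure. The equipment of small $\W$-categories is not a full sub-equipment of any unrestricted equipment.
\end{thmB}

The objects of the equipment of Theorem~A are possibly large $\V$-categories with extra structure, which we call uniform categories. Each object $x$ of a uniform category carries finitely many small sets, its support, and there is no bound on the size of these sets. Morphisms $x\to x'$ are named by relational structures on the supports, in the way that a function is named by its graph. Functors, profunctors and transformations have to act on names through operators that treat the elements of the supports as anonymous and preserve sufficiently filtered colimits. There is only a small set of such operators, and so ends over large categories are small. On a small category the condition is vacuous, because its objects can be named individually. The two facts fit together because the constants used in naming the elements of a presheaf become the anonymous support of that presheaf, when it is regarded as an object of the presheaf category.

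The closest earlier work lies in the semantics of polymorphism. Hyland \cite{Hyland88} showed that the modest sets form a small category in the effective topos that is complete in an internal sense, and enriching in it is the evident way of escaping Freyd's theorem. Seen from outside, however, that base is essentially small. It is therefore not a cosmos, it does not contain $\Set$, and the resulting theory does not extend that of small categories. Removing the bound on the size of realisers leads to $\Equ$, but then impredicativity seems to be lost. Indeed Lietz and Streicher \cite{LS02} proved that the discrete families of assemblies over a typed partial combinatory algebra form a small fibration only if there is a universal type, and there is no universal algebraic lattice. We avoid their theorem by indexing over something larger than assemblies. The idea that continuous sections over a large category form a small domain is due to Girard \cite{Girard86}, and was developed by Coquand, Gunter and Winskel \cite{CGW89} and by Hyland and Pitts \cite{HP89}. Lemma~\ref{abstraction} is a version of it, on top of which we carry out realisability. Uniform categories are modelled on the categories enriched in an indexed monoidal category of Shulman \cite{Shulman13}. The proof of Theorem~B adapts the argument of Reynolds and Plotkin \cite{Reynolds84,RP93} against set-theoretic polymorphism; for toposes compare \cite{Pitts89}.

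Two limitations should be kept in mind. Between large categories $\K$ contains only uniform data, so that its large ends are universal among uniform wedges. Moreover we do not construct a category of all categories, as is asked for in Feferman's programme of unlimited category theory \cite{Feferman13}, whose full requirements are inconsistent \cite{Ernst15}.

\section*{Overview}

Section~\ref{sec:operators} introduces operators, index sets and uniform families of functions. In Section~\ref{sec:objects} we define uniform families of $\V$-objects, and show that they have products and colimits indexed by arbitrary index sets, as well as a generic family. This gives the cosmos $\V^\sharp$ (Theorem~\ref{cosmos}). In Section~\ref{sec:categories} we construct the equipment $\uProf$ of uniform profunctors and verify (E1), (E2) and (E5). Section~\ref{sec:yoneda} constructs internal homs and the Yoneda embedding of the monoidal unit. Koudenburg's description of presheaf objects as internal homs then completes the proof of Theorem~A. Section~\ref{sec:consequences}, which is independent of the others, concerns arbitrary unrestricted equipments. It contains the adjoint functor theorem and the proof of Theorem~B.

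\subsection*{Notation}

We follow \cite{Kou20,Kou24} for augmented virtual double categories. In particular:
\begin{itemize}[itemsep=1pt]
\item horizontal morphisms are written $J\colon A\brar B$, paths of them $\ul J$, restrictions $K(f,g)$ and $C(f,g)$, companions $f_*$, horizontal units $I_A$ and horizontal composition $\odot$;
\item a cell is \emph{nullary} if its horizontal target is an object, and \emph{horizontal} if its vertical source and target, which we call its \emph{sides}, are identities;
\item $H(\K)(A,B)$ is the category of horizontal morphisms $A\brar B$ and horizontal cells;
\item $\V\Prof$ consists of possibly large $\V$-categories, their functors and their profunctors.
\end{itemize}
We work in ZFC with one Grothendieck universe, whose category of small sets is $\Set$. Other sets, such as the set of objects of $\V$, may be large. We write $\Pow$ for the powerset.

\section{Operators and index sets}\label{sec:operators}

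In this section we set up the notion of uniformity. Its essential property is Lemma~\ref{abstraction}, which codes operators by subsets of a single polynomial functor that does not depend on the variables being abstracted.

\subsection{Operators}

Fix a small infinite regular cardinal $\mu$. An object of $\Set^n$ is \emph{$\mu$-small} if each of its components has fewer than $\mu$ elements. A functor $T\colon\Set^n\to\Set$ is \emph{polynomial} if it is isomorphic to a small coproduct of representables $\Set^n(k,-)$ with $k$ $\mu$-small. For $n=0$ this is just a small set. A functor $\Set^n\to\Set^m$ is polynomial if its components are. Polynomial functors preserve monomorphisms and $\mu$-filtered colimits. They are closed under small coproducts, $\mu$-small products, composition and fixing some of the variables. For $\sigma\colon\alpha\to\beta$ we write $\sigma t$ for $(T\sigma)(t)$, and $\sigma_*$ and $\sigma^{-1}$ for direct and inverse image along $T\sigma$.

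Let $\Str(T)$ be the category of pairs $(\alpha,d)$ with $\alpha\in\Set^n$ and $d\subseteq T\alpha$, whose morphisms $(\alpha,d)\to(\beta,e)$ are the $\sigma\colon\alpha\to\beta$ with $\sigma_*d\subseteq e$. The colimit of a $\mu$-filtered diagram $(\alpha_i,d_i)$ consists of the colimit of the $\alpha_i$ and the union of the images of the $d_i$.

\begin{definition}
Let $T,T'\colon\Set^n\to\Set$ be polynomial. An \emph{operator} $\phi\colon T\oper T'$ is a family of functions $\phi_\alpha\colon\Pow T\alpha\to\Pow T'\alpha$ such that $(\alpha,d)\mapsto(\alpha,\phi_\alpha d)$ and $\sigma\mapsto\sigma$ define a functor $\Str(T)\to\Str(T')$ that preserves $\mu$-filtered colimits.
\end{definition}

For $n=0$ and $\mu=\omega$ an operator is a Scott continuous map of powersets. A subset of a coproduct is a family of subsets, so operators can have any small number of arguments and values. In particular a subobject of $\alpha$, being a subset of $\alpha_1+\dots+\alpha_n$, can be an argument or a value.

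\begin{lemma}\label{closure}
\begin{enumerate}
\item Projections are operators, as are direct and inverse image along natural transformations. Operators are closed under composition, small tuples, small unions and finite intersections, including the empty one.
\item If $\phi\colon T\oper T'$ is an operator and $F$ is polynomial then $\phi_{F-}\colon TF\oper T'F$ is an operator.
\item If $\phi^y\colon T\oper T'$ are operators indexed by a small set $Y$ then $(e,d)\mapsto\bigcup_{y\in e}\phi^y(d)$ is an operator $Y+T\oper T'$.
\item If $\phi$ is an operator then so is its \emph{relativisation} $(s,d)\mapsto i_*\phi_s(i^{-1}d)$, where $i\colon s\subseteq\alpha$ is a subobject and $d\subseteq T\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each assignment is clearly functorial. It preserves $\mu$-filtered colimits by the description above, because in $\Set$ such colimits commute with finite limits, images and unions, and are preserved by polynomial functors.
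\end{proof}

\subsection{Abstraction}

\begin{lemma}\label{abstraction}
Let $T,T'\colon\Set^n\times\Set^m\to\Set$ be polynomial. There are a polynomial functor $\Code\colon\Set^n\to\Set$ and an operator $\app\colon\Code+T\oper T'$, in $n+m$ variables, with the following properties.
\begin{enumerate}
\item Let $G\colon\Set^p\to\Set^n$ and $Z\colon\Set^p\to\Set$ be polynomial. For every operator $\phi\colon Z+T(G-,-)\oper T'(G-,-)$ there is an operator $\lambda\phi\colon Z\oper\Code G$ such that $\app(\lambda\phi(z),d)=\phi(z,d)$ for all $z$ and $d$.
\item If $j\colon\alpha'\to\alpha$ is monic, $\gamma\subseteq\Code\alpha$ and $d\subseteq T(\alpha',\beta)$, then $\app(j^{-1}\gamma,d)=j^{-1}\app(\gamma,j_*d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ range over a small set of representatives of the $\mu$-small objects of $\Set^m$, and put
\[
\Code\alpha=\coprod_k\coprod_{l<\mu}T(\alpha,k)^l\times T'(\alpha,k).
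\]
We call the elements $(k,u,t)$ of $\Code\alpha$ \emph{rules}, and write $\{u\}$ for the set of terms of the sequence $u$. Define
\[
\app_{\alpha,\beta}(\gamma,d)=\bigl\{\sigma t\bigm|(k,u,t)\in\gamma,\ \sigma\colon k\to\beta,\ \sigma_*\{u\}\subseteq d\bigr\}.
\]
This is functorial. In a $\mu$-filtered colimit a rule, a map $\sigma$ and the fewer than $\mu$ memberships $\sigma_*\{u\}\subseteq d$ are all present at some stage. Hence $\app$ is an operator.

For (a) put
\[
(\lambda\phi)_\alpha(z)=\bigl\{(k,u,t)\in\Code G\alpha\bigm|t\in\phi_{\alpha,k}(z,\{u\})\bigr\},
\]
which is functorial because $\phi$ is. Let $(\alpha,z)$ be a $\mu$-filtered colimit of pairs $(\alpha_i,z_i)$ and let $(k,u,t)\in\lambda\phi(z)$. Choose a preimage of this rule at some stage, and let $(k,u_i,t_i)$ be its images at later stages. Then $((\alpha,k),z,\{u\})$ is the colimit of the $((\alpha_i,k),z_i,\{u_i\})$, so $t_i\in\phi(z_i,\{u_i\})$ for some $i$. Thus $\lambda\phi$ is an operator.

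The inclusion $\app(\lambda\phi(z),d)\subseteq\phi(z,d)$ is the functoriality of $\phi$ along the maps $(\id,\sigma)$. The reverse inclusion holds because $((\alpha,\beta),z,d)$ is the $\mu$-directed union of the structures $((\alpha,k),z,d')$ with $k\subseteq\beta$ and $d'\subseteq d\cap T(G\alpha,k)$ both $\mu$-small.

For (b), an element of $T(\alpha,k)$ or $T'(\alpha,k)$ consists of a summand, a tuple in $\alpha$ and a tuple in $k$, and $\sigma$ does not change the tuple in $\alpha$. So if $\sigma_*\{u\}\subseteq j_*d$ and $\sigma t$ lies in the image of $j$, then the rule $(k,u,t)$ lies in the image of $j$. Since $j$ acts injectively, the equality follows.
\end{proof}

We will also use that there is a universal polynomial functor. Given $n$, let $U\colon\Set^n\times\Set\to\Set$ be
\[
U(\alpha,S)=S\times\coprod_k\Set^n(k,\alpha),
\]
where $k$ ranges over representatives of the $\mu$-small objects of $\Set^n$.

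\begin{lemma}\label{universal}
For any small family of polynomial functors $T_i\colon\Set^n\times\Set^p\to\Set$ there is a polynomial $G\colon\Set^p\to\Set$ such that each $T_i$ is a coproduct summand of $U(-,G-)$.
\end{lemma}
\begin{proof}
Write $T_i(\alpha,\beta)\cong\coprod_s\Set^n(k_{is},\alpha)\times\Set^p(l_{is},\beta)$ and take $G=\coprod_{i,s}\Set^p(l_{is},-)$.
\end{proof}

\subsection{Index sets}

\begin{definition}\label{index}
An \emph{index set} with $n$ \emph{sorts} is a possibly large set $X$ equipped with a polynomial functor $T_X\colon\Set^n\to\Set$ and, for each $x\in X$, a \emph{support} $|x|\in\Set^n$ and a non-empty set of subsets of $T_X|x|$, called the \emph{names} of $x$. Different points may share a name.

A \emph{named family} $R$ over $X$ is a family of sets $(R_x)_{x\in X}$ equipped with a polynomial functor $T_R\colon\Set^n\to\Set$, its \emph{type}, and for each $r\in R_x$ a non-empty set of subsets of $T_R|x|$, the \emph{names} of $r$. Here different elements of the same $R_x$ may not share a name. In particular $R_x$ has small cardinality.

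Let $R^i$ be a small family of named families. A family of partial functions $h_x\colon\prod_iR^i_x\rightharpoonup R'_x$ is \emph{uniform} if a single operator $T_X+\coprod_iT_{R^i}\oper T_{R'}$ \emph{computes} it. This means that whenever $h_x$ is defined at $(r_i)$, the operator sends any name of $x$ together with any names of the $r_i$ to a name of $h_x((r_i)_i)$.
\end{definition}

By Lemma~\ref{closure}(a) uniform families of functions are closed under composition.

\begin{definition}
Let $X$ and $Y$ be index sets with $n$ and $m$ sorts. A \emph{map} $X\to Y$ is a triple $(f,F,j)$ consisting of a function $f\colon X\to Y$, a polynomial functor $F\colon\Set^n\to\Set^m$ and monomorphisms $j_x\colon|fx|\to F|x|$. We require that there be one operator sending every name of any $x$ to the image of $j_x$, and another sending it to $j_{x*}e$ for some name $e$ of $fx$. We usually denote the map by $f$.

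The \emph{reindexing} $f^*R$ of a named family $R$ over $Y$ has the sets $R_{fx}$ and the type $T_RF$. The names of $r$ in $f^*R$ are the $j_{x*}d$ with $d$ a name of $r$ in $R$.
\end{definition}

\begin{lemma}
Index sets form a category with finite products. Reindexing is strictly functorial and preserves uniform families of functions.
\end{lemma}
\begin{proof}
Let $(f,F,j)\colon X\to Y$ be a map and $\phi\colon T_Y+T\oper T'$ an operator. From a name of $x$ we compute the image $s$ of $j_x$ and a set $j_{x*}e$, where $e$ names $fx$. The relativisation of $\phi$, taken at $F|x|$, sends $(s,j_{x*}e,j_{x*}d)$ to $j_{x*}\phi(e,d)$. By Lemma~\ref{closure} it follows that reindexing preserves uniformity.

The same argument, applied to the two operators of a map $(g,G,k)$ out of $Y$, shows that $(gf,GF,Gj\circ k)$ is a map. This composition is associative and unital, and $f^*g^*=(gf)^*$. The product $X\times Y$ has the sorts of $X$ followed by those of $Y$. The support of $(x,y)$ is $(|x|,|y|)$ and its names are the pairs of names. The terminal index set $1$ has one point and no sorts.
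\end{proof}

We omit reindexing along projections from the notation.

\begin{example}\label{discrete}
A small set $Y$ gives an index set $Y^\delta$ with no sorts, in which $y$ has the single name $\{y\}\subseteq Y$. Maps $Y^\delta\to Y'^\delta$ are just functions, and $(-)^\delta$ preserves finite products. By Lemma~\ref{closure}(c) a family of functions over $Y^\delta$ is uniform precisely if each of its members is uniform over $1$.
\end{example}

\begin{example}\label{padding}
Let $(f,F,j)$ be a map and let each component of $F$ be a summand of the corresponding component of $F'$. Composing $j$ with the inclusions gives a map $f'=(f,F',j')$, which we call a \emph{padding} of $f$. For any $R$ the identity functions between $f^*R$ and $f'^*R$ are uniform in both directions, being computed by direct and inverse image along $T_RF\to T_RF'$.
\end{example}

\subsection{Classifying index sets}

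The next lemma turns a collection of structures, each subject to uniformity conditions, into an index set. Let $\Sigma$ be a set with a small set $S_\omega$ for each $\omega\in\Sigma$. A \emph{task} $o$ consists of polynomial functors $T_o,T'_o\colon\Set\times\Set^{m_o}\to\Set$ and, for each $\omega$, a condition on families of functions
\[
\Pow T_o(S_\omega,\beta)\to\Pow T'_o(S_\omega,\beta)\qquad(\beta\in\Set^{m_o}).
\]
A family satisfying the condition is said to \emph{solve $o$ at $\omega$}.

\begin{lemma}\label{coding}
For any small set of tasks there is a one-sorted index set $\Omega\subseteq\Sigma$, with $|\omega|=S_\omega$, such that the following hold.
\begin{enumerate}
\item For each task $o$ there is an operator $\phi_o\colon T_\Omega+T_o\oper T'_o$ such that $\phi_o(e,-)$ solves $o$ at $\omega$ whenever $e$ names $\omega$.
\item Let $X$ be an index set, $g\colon X\to\Sigma$ a function and $G$ a polynomial functor with $S_{gx}=G|x|$. Suppose that for each task $o$ there is an operator $\phi_o\colon T_X+T_o(G-,-)\oper T'_o(G-,-)$ such that $\phi_o(e,-)$ solves $o$ at $gx$ whenever $e$ names $x$. Then $(g,G,\id)$ is a map $X\to\Omega$.
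\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Code_o$ be given by Lemma~\ref{abstraction} for $T_o$ and $T'_o$. A name of $\omega$ is a family of subsets $\gamma_o\subseteq\Code_oS_\omega$ such that each $\app(\gamma_o,-)$ solves $o$ at $\omega$, and $\Omega$ consists of those $\omega$ that have a name. Then (a) is clear. In (b) the operator $(\lambda\phi_o)_o$ sends names of $x$ to names of $gx$.
\end{proof}

\section{Uniform objects}\label{sec:objects}

From now until the end of Section~\ref{sec:yoneda}, $\V$ is a locally presentable closed symmetric monoidal category. In this section we study families of $\V$-objects whose generalised elements are named. We first construct their products and a generic family. Colimits follow from these two by an impredicative argument.

Choose $\mu$ such that $\V$ is locally $\mu$-presentable and its $\mu$-presentable objects are closed under finite tensor products, including the unit; see Section~2 of \cite{KL01}. Let $\G$ be a small full subcategory of $\mu$-presentable objects that contains a copy of each and is closed under finite tensor products. We write $M(c)=\V(c,M)$ for $c\in\G$ and use two standard facts.
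\begin{enumerate}[label=(V\arabic*)]
\item The assignment $M\mapsto M(-)$ is an equivalence from $\V$ to the category of functors $\G^\op\to\Set$ that send $\mu$-small colimits to limits \cite{AR94}.
\item Morphisms $M^1\otimes\dots\otimes M^r\to N$ correspond to families of functions $\prod_iM^i(c_i)\to N(c_1\otimes\dots\otimes c_r)$ that are natural in the $c_i$. This is because $\G$ is dense and $\otimes$ preserves colimits in each variable.
\end{enumerate}

\subsection{Uniform objects and uniform maps}

\begin{definition}
A \emph{uniform object} $M$ over an index set $X$ is a family $(M_x)_{x\in X}$ of $\V$-objects together with, for each $c\in\G$, the structure of a named family on $(M_x(c))_x$, subject to two conditions.
\begin{enumerate}[label=(U\arabic*)]
\item For each $c'\to c$ in $\G$ the restriction $M_x(c)\to M_x(c')$ is uniform.
\item For each $\mu$-small colimit cocone $(c_i\to c)$ in $\G$ the gluing function $\prod_iM_x(c_i)\rightharpoonup M_x(c)$, defined on cocones, is uniform.
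\end{enumerate}
Let $\ul M=(M^1,\dots,M^r)$ be a possibly empty list of uniform objects and write $\ul M_x=M^1_x\otimes\dots\otimes M^r_x$. A \emph{uniform map} $\ul M\to N$ is a family of morphisms $\ul M_x\to N_x$ such that, for each $(c_1,\dots,c_r)$, the corresponding family of functions in (V2) is uniform.
\end{definition}

Up to isomorphism of diagram shapes, (U1) and (U2) are a small set of conditions. Uniform objects over $X$ form a symmetric multicategory, whose structure is preserved by reindexing. Equality of uniform maps is checked pointwise in $\V$.

\begin{remark}\label{subobjects}
Let $M$ be a uniform object. \emph{Any} family of subobjects $M'_x\subseteq M_x$ in $\V$ is a uniform object, with the inherited names and the same operators. A uniform map into $M$ that factors pointwise through $M'$ is uniform as a map into $M'$. Since $\V$ is well-powered and complete, even a large set of subobjects of $M_x$ has an intersection. Given any set of parallel pairs $M_x\otimes W\rightrightarrows N$ in $\V$ we can therefore form the largest subobject of $M_x$ on which all these pairs agree, by intersecting the equalisers of their transposes.
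\end{remark}

\subsection{Products and the generic object}

\begin{proposition}\label{products}
Let $\ul M$ and $N$ be uniform objects over $X\times Y$. There are a uniform object $P=\Pi_Y[\ul M;N]$ over $X$ and a uniform map $\ev\colon(P,\ul M)\to N$ over $X\times Y$ with the following properties.
\begin{enumerate}
\item For each $x$ the transposes $P_x\to[\ul M_{x,y},N_{x,y}]$, for $y\in Y$, are jointly monic in $\V$.
\item Let $g\colon X'\to X$ be a map and $\ul Z$ a list of uniform objects over $X'$. Every uniform map $(\ul Z,(g\times Y)^*\ul M)\to(g\times Y)^*N$ is the composite of $\ev$ with a unique uniform map $\ul Z\to g^*P$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $c\in\G$ consider the possibly large set
\[
Q_x(c)=\prod_{y\in Y}\V(c\otimes\ul M_{x,y},N_{x,y}).
\]
The functor $Q_x$ sends $\mu$-small colimits to limits. Let $b=(b_1,\dots,b_r)$ be a list in $\G$, and write $b$ for its tensor product as well. An element $h\in Q_x(c)$ and a list $e$ of elements $e_i\in M^i_{x,y}(b_i)$ determine an element $h_y(e)\in N_{x,y}(c\otimes b)$.

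Apply Lemma~\ref{abstraction} with $T$ the coproduct of $T_Y$ and the types of the $M^i(b_i)$, and with $T'$ the type of $N(c\otimes b)$. We obtain a functor $\Code_{c,b}$ in the sorts of $X$. Define a name of $h$ to be a family of subsets $\gamma_b\subseteq\Code_{c,b}|x|$ such that $\app(\gamma_b,-)$ sends names of any $y$ and $e$ to a name of $h_y(e)$. By (V2) a name determines $h$. So the elements that have a name form a named family $P_x(c)\subseteq Q_x(c)$ over $X$. By construction $(h,e)\mapsto h_y(e)$ is uniform over $X\times Y$, for $h\in P_x(c)$.

We claim the following. Let $(g,G,j)\colon X'\to X$ be a map, let $R^i$ be named families over $X'$ and let $\theta_{x'}\colon\prod_iR^i_{x'}\rightharpoonup Q_{gx'}(c)$ be partial functions.
\begin{enumerate}[label=$(*)$]
\item If for each $b$ the family $(\rho,e)\mapsto\theta_{x'}(\rho)_y(e)$ is uniform over $X'\times Y$, then $\theta$ takes its values in $g^*P(c)$ and is uniform.
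\end{enumerate}
Indeed let $\phi_b$ compute the given family. It is an operator of the form considered in Lemma~\ref{abstraction}(a), with $Z=T_{X'}+\coprod_iT_{R^i}$. Let $z$ consist of names of $x'$ and $\rho$, and put $\gamma_b=j_{x'}^{-1}\lambda\phi_b(z)$. If $d$ consists of names of $y$ and of $e$, taken at the point $(gx',y)$, then both parts of that lemma give
\[
\app(\gamma_b,d)=j_{x'}^{-1}\app\bigl(\lambda\phi_b(z),j_{x'*}d\bigr)=j_{x'}^{-1}\phi_b(z,j_{x'*}d),
\]
and this is a name of $\theta_{x'}(\rho)_y(e)$. So $(\gamma_b)_b$ names $\theta_{x'}(\rho)$. The corresponding name $(j_{x'*}\gamma_b)_b$ in $g^*P(c)$ is computed from $z$, by relativising the identity operator to the image of $j_{x'}$. This proves $(*)$.

Restriction of $h$ along $c'\to c$ restricts $h_y(e)$ along $c'\otimes b\to c\otimes b$. Likewise gluing along a colimit $(c_i\to c)$ glues the values along the colimit $(c_i\otimes b\to c\otimes b)$. By $(*)$, and by (U1) and (U2) for $N$, the sets $P_x(c)$ are therefore closed under restriction and gluing, and both operations are uniform. By (V1) they are the elements of a $\V$-object $P_x$, and $P$ is a uniform object. By (V2) the functions $(h,e)\mapsto h_y(e)$ define a uniform map $\ev$. Property (a) holds because $P_x(c)\subseteq Q_x(c)$.

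A map as in (b) sends elements $z_i\in Z^i_{x'}(c_i)$ to an element of $Q_{gx'}(c_1\otimes\dots\otimes c_s)$, naturally in the $c_i$. By $(*)$ and (V2) this defines a uniform map $\ul Z\to g^*P$. It is unique by (a).
\end{proof}

\begin{proposition}\label{generic}
There are an index set $\Omega$ and a uniform object $E$ over $\Omega$ such that every uniform object over any index set $X$ is isomorphic to $g^*E$ for some map $g\colon X\to\Omega$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of triples $\omega=(S,M,\nu)$, where $S=S_\omega$ is a small set, $M\in\V$, and $\nu$ assigns to the elements of each $M(c)$ non-empty, pairwise disjoint sets of subsets of $S$. Take one task for each operation in (U1) and (U2), with $m_o=0$, namely to compute that operation of $M$ on these names. Let $\Omega$ be given by Lemma~\ref{coding}. By part (a) of that lemma the objects $E_\omega=M$, named by $\nu$, form a uniform object over $\Omega$.

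Given $N$ over $X$, let $G$ be the coproduct of the types of the $N(c)$. Let $gx$ consist of $G|x|$, the object $N_x$ and the images in $G|x|$ of its names. The operators witnessing (U1) and (U2) for $N$, composed with direct and inverse images along the coproduct inclusions, satisfy the hypothesis of part (b). So $g$ is a map $X\to\Omega$. The identity morphisms between $N$ and $g^*E$ are uniform in both directions.
\end{proof}

\subsection{Colimits}

Let $\ul M$ be a list of uniform objects over $X\times Y$. Suppose given, for each $x$, an arbitrary set of \emph{relations}, that is pairs of morphisms $p\colon W\to\ul M_{x,y}$ and $q\colon W\to\ul M_{x,y'}$ in $\V$. Let $g\colon X'\to X$ be a map and let $\ul Z$ and $N$ be uniform objects over $X'$. A uniform map $h\colon(\ul Z,(g\times Y)^*\ul M)\to N$ over $X'\times Y$ is \emph{balanced} if
\[
h_{x',y}\circ(\id\otimes p)=h_{x',y'}\circ(\id\otimes q)
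\]
for all $x'$ and all relations $(p,q)$ at $gx'$.

\begin{proposition}\label{colimits}
There are a uniform object $L$ over $X$ and a balanced uniform map $\eta\colon\ul M\to L$ with the following properties.
\begin{enumerate}
\item For each $x$ the morphisms $\eta_{x,y}$, for $y\in Y$, are jointly epic in $\V$.
\item Every balanced map $h$ as above is the composite of $\eta$ with a unique uniform map $(\ul Z,g^*L)\to N$ over $X'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Over $X\times\Omega$ let $B\subseteq\Pi_Y[\ul M;E]$ be the largest subobject on which evaluation is balanced (Remark~\ref{subobjects}). Put $P=\Pi_\Omega[B;E]$, a uniform object over $X$. By Proposition~\ref{products} the evaluation $(\ul M,B)\to E$ transposes to a uniform map $\eta\colon\ul M\to P$ over $X\times Y$, which is balanced by part (a) of that proposition. Let $L_x\subseteq P_x$ be the least subobject through which all the $\eta_{x,y}$ factor. Then (a) holds because $\V$ has equalisers. Since $\V$ is closed, this also gives the uniqueness in (b).

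For existence we may assume that $N=n^*E$ for a map $n\colon X'\to\Omega$, by Proposition~\ref{generic}. Being balanced, $h$ transposes to a uniform map $\ul Z\to\langle g,n\rangle^*B$. Combine this with the inclusion $g^*L\to g^*P$ and with the evaluation
\[
(g^*P,\langle g,n\rangle^*B)\to n^*E.
\]
The result is a uniform map $(\ul Z,g^*L)\to N$ whose composite with $\eta$ is $h$, by the definition of $\eta$.
\end{proof}

Taking $Y=1$ and no relations shows that the multicategory of uniform objects over $X$ is representable. We write $\boxtimes$ for the resulting symmetric monoidal product, which is preserved by reindexing.

\subsection{The cosmos $\V^\sharp$}

Let $\V^\sharp$ be the category of uniform objects over the terminal index set $1$. Any small family of its objects can be given common types, by passing to coproducts. So by Example~\ref{discrete} the multicategory of uniform objects over $Y^\delta$ is equivalent to $(\V^\sharp)^Y$, for each small set $Y$.

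\begin{theorem}\label{cosmos}
The category $\V^\sharp$ is a cosmos. The forgetful functor $\V^\sharp\to\V$ is faithful and has a left adjoint $\Delta$ that is full, faithful and strong symmetric monoidal.
\end{theorem}
\begin{proof}
Faithfulness is clear and implies local smallness. The monoidal product $\boxtimes$ is closed by Proposition~\ref{products} with $Y=1$. Regard the objects of a small diagram $D$ as a uniform object over some $Y^\delta$. The limit of $D$ is the largest subobject of $\Pi_{Y^\delta}[\,;D]$ on which the projections form a cone. Its colimit is given by Proposition~\ref{colimits}, with a relation $(\id,Ds)$ for each arrow $s$ of the diagram.

For $M\in\V$ let $\Delta M$ be $M$ with each $e\in M(c)$ named by $\{e\}\subseteq M(c)$ alone. Over $1$, any partial function of fewer than $\mu$ arguments named in this way is uniform. To see this choose a name for each value, and send $(d_i)$ to the union of the chosen names of the values at the tuples in $\prod_id_i$. This assignment preserves $\mu$-directed unions. It follows that $\Delta M$ satisfies (U1) and (U2), and that uniform maps $(\Delta M^1,\dots,\Delta M^r)\to N$ are all the morphisms $M^1\otimes\dots\otimes M^r\to N$ of $\V$. The assertions about $\Delta$ follow.
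\end{proof}

\begin{example}\label{equ}
Let $\V=\Set$ and $\mu=\omega$, so that $\G$ consists of finite sets. By (U1) and (U2) the names of $M(c)=M^c$ can be uniformly converted to and from $c$-tuples of names of $M(1)$. Conversely any naming of $M(1)$ gives a uniform object in this way. So uniform objects amount to named families. In particular $\Set^\sharp$ is equivalent to the category of partial equivalence relations on powersets, whose morphisms are the functions on equivalence classes induced by Scott continuous maps. Every algebraic lattice is a continuous retract of a powerset, so we may equally use all algebraic lattices. By \cite{BBS04} the resulting category is equivalent to $\Equ$. The monoidal product is the cartesian product.
\end{example}

\section{Uniform categories}\label{sec:categories}

We now enrich in uniform objects. The constructions of this section are the usual ones for enriched categories. We have to check only that they preserve uniformity, and that Proposition~\ref{colimits} supplies the large coends that would not otherwise exist.

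\subsection{The equipment of uniform profunctors}

\begin{definition}
A \emph{uniform category} $A$ is a $\V$-category whose objects form an index set $A_0$ and whose hom-objects form a uniform object over $A_0\times A_0$, such that the identities and composition are uniform maps over $A_0$ and $A_0^3$.

A \emph{uniform functor} $f\colon A\to C$ is a map of index sets $A_0\to C_0$ together with a uniform map $A(a,a')\to C(fa,fa')$ that makes it a $\V$-functor. A \emph{uniform profunctor} $J\colon A\brar B$ is a $\V$-profunctor whose values form a uniform object over $A_0\times B_0$, such that both actions are uniform. A cell of $\V\Prof$ between such data is \emph{uniform} if its components
\[
J_1(a_0,a_1)\otimes\dots\otimes J_r(a_{r-1},a_r)\to K(fa_0,ga_r),
\]
with $C(fa_0,ga_r)$ as target in the nullary case, form a uniform map over the product of the $r+1$ index sets involved.
\end{definition}

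Composites of cells in $\V\Prof$ are built from components, actions and identities by composition and reindexing. Hence these data form an augmented virtual double category, which we denote by $\uProf$.

\begin{example}\label{small}
By the remark preceding Theorem~\ref{cosmos}, the uniform categories whose index sets are isomorphic to some $Y^\delta$ span a full sub-augmented virtual double category of $\uProf$ that is equivalent to the equipment of small $\V^\sharp$-categories. Through $\Delta$ it contains all small $\V$-categories and their profunctors, with the same functors and cells.
\end{example}

\begin{example}
Let $\V=\Set$ and $\mu=\omega$. Any concrete category is a uniform category. The support of an object is its underlying set and its only name is empty, while a morphism is named by its graph. The diagonal relation and composition of relations are operators by Lemma~\ref{closure}(a). A quotient of a concrete category by a congruence is uniform too, if we name each class by the graphs of all its members. By Ku\v cera's theorem \cite{Kucera71} every locally small category whose objects form a subset of the universe is such a quotient. So all of these categories underlie objects of $\uProf$.
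\end{example}

\begin{proposition}\label{equipment}
$\uProf$ is an equipment.
\end{proposition}
\begin{proof}
The restrictions $K(f,g)$ and $C(f,g)$ are obtained by reindexing along $f\times g$. Their defining cells have identity components, and they are cartesian because reindexing is strictly functorial. This includes the horizontal units $I_C=C(\id,\id)$.

Given $J\colon A\brar B$ and $H\colon B\brar C$, apply Proposition~\ref{colimits} with $X=A_0\times C_0$, $Y=B_0$ and $\ul M=(J,H)$. As relations take the two actions on $J(a,b)\otimes B(b,b')\otimes H(b',c)$. We obtain $\eta\colon(J,H)\to L$. The action of $A$ on $J$ followed by $\eta$ is a balanced uniform map
\[
\bigl(A(a',a),J(a,b),H(b,c)\bigr)\to L(a',c),
\]
so it induces a uniform map $(A(a',a),L(a,c))\to L(a',c)$. The action of $C$ is obtained in the same way. The profunctor axioms hold by Proposition~\ref{colimits}(a), and $\eta$ is a cell.

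Consider any cell whose horizontal source contains $(J,H)$ as a consecutive pair. It is a balanced uniform map, with $X'$ the product of the index sets other than the one between $J$ and $H$. So it factors uniquely through $\eta$. The factorisation is a cell, again by Proposition~\ref{colimits}(a). Thus $\eta$ is cocartesian and $L=J\odot H$.
\end{proof}

\begin{proposition}\label{inserters}
The $2$-category $V(\uProf)$ has inserters.
\end{proposition}
\begin{proof}
Let $f,g\colon A\to B$ be uniform functors. The objects of their inserter as $\V$-functors are pairs $(a,\xi)$, with $\xi$ an element of $B(fa,ga)$ at the unit of $\V$. Give $(a,\xi)$ the support $|a|$, and name it by pairs of names of $a$ and $\xi$. The hom-objects are subobjects of those of $A$, so they form a uniform object by Remark~\ref{subobjects}. The projection to $A$ and the universal transformation are uniform.

Let $h\colon C\to A$ be a uniform functor and $\zeta\colon fh\Rar gh$ a uniform transformation. A lift of $h$ must be the $\V$-functor $c\mapsto(hc,\zeta_c)$, with the same polynomial functor and monomorphisms as $h$. It is uniform because $h$ and $\zeta$ are. The two-dimensional universal property follows from Remark~\ref{subobjects}.
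\end{proof}

\subsection{Monoidal structure and horizontal duals}

Let $A\otimes A'$ have the index set $A_0\times A'_0$ and the hom-objects $A(a,b)\boxtimes A'(a',b')$, and define $J\otimes J'$ likewise. Let $I$ have the index set $1$ and the unit of $\V^\sharp$ as hom-object. The universal property of $\boxtimes$ is stable under reindexing. Together with the symmetry it therefore determines composition in $A\otimes A'$, the actions on $J\otimes J'$, the products of functors and of cells, and the associator and unitors. By uniqueness of factorisations $\otimes$ is a functor and the coherence axioms hold. So $\uProf$ is a monoidal augmented virtual double category, and the equivalence of Example~\ref{small} is monoidal. Stability under reindexing also shows that each functor $A\otimes-$ preserves restrictions. We write $A\otimes\ul H=(I_A\otimes H_1,\dots,I_A\otimes H_r)$.

The opposite $A^\op$ has the same index set as $A$, with the hom-objects reindexed along the symmetry of $A_0\times A_0$. Taking opposites is an isomorphism $(\uProf)^\co\cong\uProf$. A uniform action of $A^\op\otimes B$ is the same as a pair of commuting uniform actions of $A^\op$ and $B$. So there is an isomorphism of categories $L\mapsto L^\natural$ from uniform profunctors $I\brar A^\op\otimes B$ to uniform profunctors $A\brar B$. Define $\iota\colon I\brar A^\op\otimes A$ by $\iota^\natural=I_A$.

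\begin{lemma}\label{reduction}
Let $\ul H=(H_1,\dots,H_r)$ be a possibly empty path from $C$ to $C'$.
\begin{enumerate}
\item For $N\colon A\otimes C\brar A\otimes C'$, horizontal cells $A\otimes\ul H\Rar N$ correspond bijectively to uniform maps
\[
\bigl(H_1(c_0,c_1),\dots,H_r(c_{r-1},c_r)\bigr)\to N\bigl((a,c_0),(a,c_r)\bigr)
\]
that are $\V$-natural in $a$ and in the $c_i$.
\item If $C=A$ and $L\colon I\brar A^\op\otimes C'$, then horizontal cells $\psi\colon(\iota,A^\op\otimes\ul H)\Rar L$ correspond bijectively to horizontal cells $\bar\psi\colon\ul H\Rar L^\natural$. This bijection is natural in $L$, and it sends $\psi\circ(\id_\iota,A^\op\otimes\phi)$ to $\bar\psi\circ\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the universal property of $\boxtimes$, the cells in question are natural uniform maps out of a list consisting of the $H_i$ and a chain of hom-objects of $A$. Without the uniformity condition both assertions are the Yoneda lemma for $\V$-categories. In one direction we set all objects of the chain equal, to $a$ in (a) and to $c_0$ in (b), and insert identities. This preserves uniformity, since it consists of reindexing along a diagonal and composing with uniform maps. In the other direction we let the chain act on $N$ or $L$, which preserves uniformity as well.
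\end{proof}

Recall from Section~8 of \cite{Kou24} that, in a monoidal equipment, $\iota\colon I\brar A^\circ\otimes A$ makes $A^\circ$ the \emph{horizontal dual} of $A$ if the composites $J^\flat=\iota\odot(A^\circ\otimes J)$ satisfy two conditions. First, writing $\kappa$ for the cocartesian cell that defines $J^\flat$, the assignment $\phi\mapsto\kappa\circ(\id_\iota,A^\circ\otimes\phi)$ is a bijection from horizontal cells $\ul H\Rar J$ to horizontal cells $(\iota,A^\circ\otimes\ul H)\Rar J^\flat$. Second, every $I\brar A^\circ\otimes B$ is isomorphic to some $J^\flat$.

\begin{proposition}\label{duals}
In $\uProf$ the opposite $A^\op$ is the horizontal dual of $A$.
\end{proposition}
\begin{proof}
Lemma~\ref{reduction}(b) for $\ul H=(J)$, combined with the universal property of $\kappa$, shows that $\bar\kappa\colon J\Rar(J^\flat)^\natural$ is invertible. Since $(-)^\natural$ is an isomorphism, this gives the second condition. Under the same lemma the assignment of the first condition becomes $\phi\mapsto\bar\kappa\circ\phi$, which is a bijection.
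\end{proof}

\section{Internal homs and Yoneda embeddings}\label{sec:yoneda}

In this section we construct the category of uniform functors between any two uniform categories, as well as the Yoneda embedding of $I$. Together they give all Yoneda embeddings.

\subsection{Internal homs}

By an \emph{internal hom} we mean a morphism $\ev\colon A\otimes[A,B]\to B$ that is universal from $A\otimes-$ to $B$, in the sense of Section~1 of \cite{Kou24}. Writing $\tilde g=\ev\circ(A\otimes g)$, this means two things. Every $A\otimes C\to B$ is isomorphic to some $\tilde g$. Moreover $\ev\circ(A\otimes-)$ is a bijection from nullary cells $\ul H\Rar[A,B]$ with sides $g$ and $g'$ to nullary cells $A\otimes\ul H\Rar B$ with sides $\tilde g$ and $\tilde g'$.

\begin{proposition}\label{homs}
Any two uniform categories $A$ and $B$ have an internal hom.
\end{proposition}
\begin{proof}
Let $A_0$ and $B_0$ have $n$ and $m$ sorts, and let $U^m\colon\Set^n\times\Set\to\Set^m$ have all its components equal to the functor $U$ of Lemma~\ref{universal}. Let $\Sigma$ be the set of triples $p=(S,f,j)$, where $S=S_p$ is a small set, $f$ is a $\V$-functor between the underlying $\V$-categories, and the $j_a\colon|fa|\to U^m(|a|,S)$ are monomorphisms. We impose the tasks that make $(f,U^m(-,S),j)$ a uniform functor:
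\begin{itemize}[itemsep=1pt]
\item to send names of $a$ to the image of $j_a$;
\item to send names of $a$ to images under $j_a$ of names of $fa$;
\item for each $c\in\G$, to send names of $a$, $a'$ and $e\in A(a,a')(c)$ to images under $(j_a,j_{a'})$ of names of $fe$.
\end{itemize}
The types in these tasks are polynomial in $S$ and in the supports of $a$ and $a'$. Let $\Phi\subseteq\Sigma$ be given by Lemma~\ref{coding}, and write $pa=fa$. By part (a) of that lemma $(a,p)\mapsto pa$ is a map $\varepsilon\colon A_0\times\Phi\to B_0$ with polynomial functor $U^m$, and the morphisms $A(a,a')\to B(pa,pa')$ are uniform over $A_0\times A_0\times\Phi$.

Let $[A,B]$ have the index set $\Phi$, and let
\[
[A,B](p,q)\subseteq\Pi_{a\in A_0}[\,;B(pa,qa)]
\]
be the largest subobject on which the projections are $\V$-natural in $a$. By Proposition~\ref{products} it has the following universal property, for all maps $g,g'\colon X\to\Phi$.
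\begin{enumerate}[label=$(**)$]
\item Uniform maps $\ul Z\to[A,B](gx,g'x)$ over $X$ correspond to uniform maps $\ul Z\to B((gx)a,(g'x)a)$ over $X\times A_0$ that are $\V$-natural in $a$.
\end{enumerate}
Hence the identities and composition of $B$ induce those of $[A,B]$, and the category axioms hold because the projections are jointly monic. The uniform map
\[
\bigl(A(a,a'),[A,B](p,q)\bigr)\to\bigl(B(pa,pa'),B(pa',qa')\bigr)\to B(pa,qa')
\]
makes $\varepsilon$ into a uniform functor $\ev\colon A\otimes[A,B]\to B$. The required bijection of cells is $(**)$ combined with Lemma~\ref{reduction}(a) for $N=B(\tilde g,\tilde g')$. Here the naturality conditions in the $c_i$ correspond because the projections are jointly monic.

Finally let $f\colon A\otimes C\to B$ be a uniform functor. By Lemma~\ref{universal} it has a padding $f'$ whose polynomial functor is $U^m(-,G-)$ for some $G$. By Example~\ref{padding}, $f'$ is a uniform functor and the identity transformation is a uniform isomorphism $f\cong f'$. For $c\in C_0$ let $gc\in\Sigma$ consist of $G|c|$, the $\V$-functor $f'(-,c)$ and the monomorphisms of $f'$. The operators for $f'$ solve the tasks at $gc$ given a name of $c$; for the last task we first insert the identity of $c$, which is uniform. By Lemma~\ref{coding}(b), $g$ is a map $C_0\to\Phi$, and $\varepsilon\circ(A_0\times g)=f'$ as maps of index sets. By $(**)$ the uniform maps $C(c,c')\to B(f'(a,c),f'(a,c'))$ make $g$ into a uniform functor with $\tilde g=f'$.
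\end{proof}

\subsection{Yoneda embeddings}

In an equipment the definition in Section~4 of \cite{Kou24} amounts to the following. A morphism $\yon\colon A\to\ps A$ is a \emph{Yoneda embedding} if it satisfies two conditions. The \emph{Yoneda axiom} asks that every $J\colon A\brar B$ be a restriction $\ps A(\yon,J^\lambda)$ for some $J^\lambda\colon B\to\ps A$. \emph{Density} asks that the cartesian cell $\chi\colon\yon_*\Rar\ps A$ be left Kan. That is, $\psi\mapsto\chi\odot\psi$ is a bijection from nullary cells $\ul H\Rar\ps A$ with sides $\id$ and $k$ to nullary cells $(\yon_*,\ul H)\Rar\ps A$ with sides $\yon$ and $k$. It is shown there that, in an equipment, left Kan cells are pointwise and such a $\yon$ is full and faithful.

\begin{proposition}\label{unit}
The monoidal unit $I$ of $\uProf$ has a Yoneda embedding.
\end{proposition}
\begin{proof}
Let $\ps I$ have the index set $\Omega$ of Proposition~\ref{generic} and the hom-objects $\ps I(p,q)=\Pi_1[E_p;E_q]$. By Proposition~\ref{products} this is a uniform category, and evaluation makes $E$ a uniform profunctor $I\brar\ps I$.

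A uniform profunctor $J\colon I\brar B$ is a uniform object over $B_0$ with a uniform action of $B$. Choose a map $J^\lambda\colon B_0\to\Omega$ with $J\cong(J^\lambda)^*E$. The transpose of the action makes $J^\lambda$ a uniform functor, and $J\cong E(\id,J^\lambda)$ as profunctors. Put $\yon=(I_I)^\lambda$. Since $\yon^*E$ is the unit for $\boxtimes$, evaluation is an isomorphism $\ps I(\yon,p)\cong E_p$, compatible with the actions of $\ps I$. Thus $E\cong\yon_*$ and $J\cong\ps I(\yon,J^\lambda)$, which is the Yoneda axiom.

By cartesianness of $\chi$, nullary cells $(E,\ul H)\Rar\ps I$ with sides $\yon$ and $k$ correspond to cells $(E,\ul H)\Rar E$ with sides $\id$ and $k$. Under this correspondence $\chi\odot\psi$ becomes $\psi$ followed by evaluation. By Proposition~\ref{products}(b) the latter assignment is a bijection on uniform maps, and by part (a) it preserves and reflects the naturality conditions. So $\yon$ is dense.
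\end{proof}

We now use the following case of Theorem~8.21 of \cite{Kou24}, combined with the discussion following its statement. The restriction to `$\iota$-small' morphisms in that theorem is vacuous here, since $A^\circ$ is a horizontal dual and all restrictions exist.

\begin{theorem}[Koudenburg]\label{koudenburg}
In a monoidal equipment let $I\to\ps I$ be a Yoneda embedding. Let $A$ have a horizontal dual $A^\circ$ such that $A^\circ\otimes-$ preserves restrictions. If the internal hom $[A^\circ,\ps I]$ exists then there is a Yoneda embedding $A\to[A^\circ,\ps I]$.
\end{theorem}

\begin{proof}[Proof of Theorem~A]
Take $\K=\uProf$. Conditions (E1), (E2), (E3) and (E5) are Propositions~\ref{equipment}, \ref{duals}, \ref{homs} and~\ref{inserters}. By Proposition~\ref{unit} and Theorem~\ref{koudenburg} every object $A$ has a Yoneda embedding $A\to[A^\op,\ps I]$. Since $\K^\co\cong\K$, condition (E4) follows. The remaining assertions are Theorem~\ref{cosmos} and Examples~\ref{equ} and~\ref{small}.
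\end{proof}

\begin{remark}
On small categories nothing has changed. If $A$ and $B$ are small then uniform functors $B\to\ps A$ correspond, up to equivalence, to ordinary $\V^\sharp$-functors $B\to[A^\op,\V^\sharp]$, since both classify the profunctors $A\brar B$. It is also easy to see why Freyd's theorem does not apply. Its proof uses a parallel pair of morphisms to produce a different cone for every subset of a large indexing set. An operator is determined by its values on $\mu$-small structures, so only a small set of these cones is uniform.
\end{remark}

\section{Unrestricted equipments}\label{sec:consequences}

In this final section $\K$ is any unrestricted equipment. We first record the form taken in $\K$ by the results on totality and cocompleteness of \cite{SW78,Kou24}. We then show that the same features impose a fixed point property on the base, from which Theorem~B follows.

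\subsection{Completeness and the adjoint functor theorem}

Let $J$ and $K$ be horizontal morphisms with source $A$. By Section~4 of \cite{Kou24}, horizontal cells $(J,\ul H)\Rar K$ correspond to nullary cells $\ul H\Rar\ps A$ with sides $J^\lambda$ and $K^\lambda$, compatibly with composition. So they correspond to horizontal cells from $\ul H$ to the \emph{residual} $J\rhd K=\ps A(J^\lambda,K^\lambda)$. Dually, for $J$ and $K$ with a common target, the Yoneda embeddings of $\K^\co$ give a residual $K\lhd J$ that classifies horizontal cells $(\ul H,J)\Rar K$. Both residuals commute with restriction, because $J(\id,x)^\lambda\cong J^\lambda\circ x$.

Call an object $M$ \emph{cocomplete} if every $d\colon A\to M$ has a left Kan extension along every $J\colon A\brar B$, and \emph{complete} if it is cocomplete in $\K^\co$. No condition is placed on $A$, $B$ or $J$.

\begin{lemma}\label{complete}
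Every presheaf object $\ps M$ is complete.
\end{lemma}
\begin{proof}
Every morphism into $\ps M$ is of the form $K^\lambda$. Consider $K^\lambda\colon A\to\ps M$ and $J\colon B\brar A$. Nullary cells $(\ul H,J)\Rar\ps M$ with sides $L^\lambda$ and $K^\lambda$ correspond to horizontal cells $(L,\ul H,J)\Rar K$. These correspond to horizontal cells $(L,\ul H)\Rar K\lhd J$, and so to nullary cells $\ul H\Rar\ps M$ with sides $L^\lambda$ and $(K\lhd J)^\lambda$. These bijections are compatible with composition, so $(K\lhd J)^\lambda$ is the right Kan extension of $K^\lambda$ along $J$.
\end{proof}

\begin{corollary}
The following hold in any unrestricted equipment, and in particular in $\uProf$.
\begin{enumerate}
\item $V(\K)$ has a Yoneda structure, in the sense of \cite{SW78}, in which every morphism is admissible.
\item Every presheaf object $\ps M$ is cocomplete, and is the free cocompletion of $M$ under all left Kan extensions.
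\item An object $M$ is cocomplete if and only if it is complete, and if and only if its Yoneda embedding has a left adjoint.
\item A morphism out of such an $M$ has a right adjoint precisely if it preserves left Kan extensions, and a left adjoint precisely if it preserves right Kan extensions.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is the comparison with Yoneda structures in Section~4 of \cite{Kou24}, which applies because all companions and restrictions exist. Part (b), and the equivalence in (c) of cocompleteness with the existence of the left adjoint, are shown in Section~7 of \cite{Kou24} for any Yoneda embedding in an equipment.

Suppose that $z\dashv\yon\colon M\to\ps M$. Given $d\colon A\to M$ and $J\colon B\brar A$, let $\pi$ be the right Kan cell that defines the extension $n$ of $\yon d$ along $J$, and let $\theta\colon n\Rar\yon zn$ be given by the unit. Since $\yon$ is full and faithful, every nullary cell with sides $n$ and $\yon g$ factors uniquely through $\theta$. So $\pi=\theta\odot\pi'$, and in turn $\pi'=\rho\odot\pi$ for some $\rho\colon\yon zn\Rar n$. Uniqueness of factorisations through $\pi$ gives $\theta\odot\rho=\id$, and uniqueness of factorisations through $\theta$ then gives $\rho\odot\theta=\id$. Hence $\pi'$ is right Kan, and so is its factorisation through $\yon$. Thus $M$ is complete. The same argument in $\K^\co$ gives the converse.

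Part (d) follows from (c), in $\K$ and in $\K^\co$, by the adjoint functor theorem for total objects and the cocontinuity of left adjoints; see Sections~6 and~1 of \cite{Kou24}.
\end{proof}

\subsection{The base has to be enlarged}

\begin{theorem}\label{fixed}
Let $I$ be any object of $\K$ such that $H(\K)(I,I)$ is monoidally equivalent to a cosmos $\W$. For all $D,R\in\W$ there is an object $X\in\W$ with
\[
X\cong D+[[X,R],R].
\]
\end{theorem}
\begin{proof}
We identify $\W$ with $V(\K)(I,\ps I)$, using the equivalence $J\mapsto J^\lambda$. Put
\[
t=\bigl(R\lhd(\yon_*\rhd R)\bigr)^\lambda\colon\ps I\to\ps I.
\]
Residuals commute with restriction, so composition with $t$ is an endofunctor $\tau$ of $\W$ with $\tau X\cong[[X,R],R]$. We construct a weakly initial algebra for $D+\tau(-)$.

Let $u\colon A\to\ps I$ with $\xi\colon tu\Rar u$ be the inserter of $t$ and the identity. Let $d=D^\lambda$, and let $\gamma$ be the cartesian cell that defines $J=\ps I(d,u)\colon I\brar A$. By Lemma~\ref{complete} there is a right Kan cell $\pi\colon J\Rar\ps I$ with sides $m\colon I\to\ps I$ and $u$. Its universal property gives vertical cells $\eta\colon d\Rar m$ and $\theta\colon tm\Rar m$ such that
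\[
\gamma=\eta\odot\pi\qquad\text{and}\qquad(t\circ\pi)\odot\xi=\theta\odot\pi.
\]
Consider any algebra, consisting of $x\colon I\to\ps I$, $h\colon d\Rar x$ and $\zeta\colon tx\Rar x$. There is a morphism $a\colon I\to A$ with $ua=x$ and $\xi a=\zeta$. Since $\gamma$ is cartesian, $h=\gamma\circ h'$ for a cell $h'$ into $J$ with sides $\id$ and $a$. Put $k=\pi\circ h'\colon m\Rar x$. Composing the two equations above with $h'$ gives $h=\eta\odot k$ and $(t\circ k)\odot\zeta=\theta\odot k$. So $k$ is a morphism of algebras, and $(m,\eta,\theta)$ is weakly initial.

The category of algebras is locally small and small complete, because $\W$ is. Having a weakly initial object, it has an initial one. The structure morphism of an initial algebra is invertible, by Lambek's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If the small $\W$-categories form a full sub-equipment of $\K$ then Theorem~\ref{fixed} applies to the unit $\W$-category. We show that its conclusion fails in each case.

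In a topos take $D=0$ and let $R$ be the subobject classifier. The singleton map is then a monomorphism $R^X\to R^{R^X}\cong X$, which by Cantor's theorem forces the topos to be degenerate.

In the category of small categories take $D=0$ and let $R$ be the indiscrete category on two objects. If $X$ has $\lambda$ objects then $[[X,R],R]$ has $2^{2^\lambda}$ objects.

For modules over $k$ take $D=k$ and $R=\mathrm{Hom}_{\mathbb Z}(k,\mathbb R/\mathbb Z)$, so that $[X,R]$ is the character group of $X$. If $X$ has $\lambda$ elements then this group has $\lambda$ elements for finite $\lambda$, and $2^\lambda$ elements for infinite $\lambda$ \cite{Kakutani43}. In both cases $k\oplus[[X,R],R]$ has more elements than $X$.
\end{proof}

\begin{remark}
We do not know whether the conclusion of Theorem~B holds for every locally presentable cosmos that is not a preorder, nor whether it holds for compactly generated weak Hausdorff spaces.
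\end{remark}

\end{document}
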